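\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{questions}[subsection]{Questions}
\newtheorem{const}[subsection]{Construction}
\numberwithin{equation}{subsection}

\newcommand{\ff}{\mathbf{F}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\dd}{\mathbf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\lser}[1]{(\!(#1)\!)}
\DeclareMathOperator{\gr}{gr}
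\DeclareMathOperator{\dl}{dlog}
\DeclareMathOperator{\art}{ar}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Conductors and the exact form of the Hasse--Arf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger extended the Artin conductor to complete discrete valuation rings with
imperfect residue field and showed that it is still an integer. Over such rings,
integrality is only one of several divisibility constraints. In equal
characteristic, this paper determines all the constraints that a refined Swan
conductor~$\omega$ imposes on a representation of the wild inertia group: the
irreducible ones have exactly the dimensions $N(\omega),pN(\omega),\dots$,
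where $N(\omega)$ is the least degree of an extension over which $\omega$ becomes
rational and, in the sense of Witt vectors, exact. In every characteristic, the
product of the refined Swan conductors of a Galois representation is shown to be
defined over the residue field.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complete discrete valuation ring $A$, with fraction field $K$,
uniformizer $\pi$, and residue field $k$ of characteristic $p>0$.
Borger~\cite{Bo} defined the Artin conductor $\art(\rho)$ of a Galois
representation over $A$, for arbitrary $k$, by pulling $\rho$ back to the generic
point of the moduli space of residual perfections of $A$. The first assertion of
his main theorem is that $\art(\rho)$ is an integer. For perfect $k$ this is the
Hasse--Arf theorem, which says that the denominator of a slope divides the
multiplicity of that slope. The question I consider here is what the best possible
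statement of this kind is when $k$ is imperfect.

The answer involves more than slopes. By the work of Abbes and Saito, a
non-trivial irreducible representation of the wild inertia group $P$ has a slope
$r>0$ and a refined Swan conductor, which I will call its \emph{type}. This is a
non-zero differential form
\[
\omega=\pi^{-r}(c_0\dl\pi+c_1\dl x_1+\dots+c_s\dl x_s),\qquad c_j\in\bar k,
\]
where the $x_j$ belong to a $p$-basis of $k$. We call $c_0$ its \emph{residue}. Let
$F=k^{\mathrm{sep}}[\pi^{\pm1/m}: p\nmid m]$ be the graded ring of the maximal tame
extension of $K$. Define $N(\omega)$ to be the least degree of a graded field
extension of $F$ which contains the coefficients $\pi^{-r}c_j$ and on which
$\omega$ becomes a sum of forms $a^{p^i}\dl a$. It is a power of $p$, and no Galois
representation enters its definition.

\begin{thmA}
Suppose $A$ has equal characteristic, and let $\omega$ be any form as above.
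There is an irreducible representation of $P$ of type $\omega$ and dimension $q$
if and only if $q$ is a power of $p$ divisible by $N(\omega)$.

Hence a finite family of multiplicities $(m_\omega)$ is realized by a Galois
representation over some finite tame extension of $A$ if and only if $N(\omega)$
divides $m_\omega$ for every $\omega$.
\end{thmA}

If $k$ is perfect, $N(\omega)$ is the $p$-part of the denominator of $r$. In general
it also measures the inseparability of the coefficients and the failure of $\omega$
to be closed. For example, if $k=\ff_p(x_1,y_1,\dots,x_g,y_g)$ and $r$ is an integer,
then
\[
N\Bigl(\pi^{-r}\sum_{i=1}^g y_i^{1/p^a}\,dx_i\Bigr)=p^{g(a+1)}.
\]
Integrality of conductors puts no restriction on the multiplicity of this form.

For Borger's conductor we obtain the following.

\begin{cor*}
Suppose $A$ has equal characteristic. Let $\rho$ be an irreducible Galois
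representation over $A$ in which a form $\omega$ of slope $r$ occurs.
\begin{enumerate}
\item If $\omega$ has non-zero residue, then $\art(\rho)\in(r+1)N(\omega)\zz$.
\item If the Artin conductor of $\rho$ is not the same at all residual perfections
of $A$, then $\omega$ has residue zero and $\art(\rho)\in rN(\omega)\zz$.
\end{enumerate}
Over $A[\pi^{1/m}]$, with $m$ large and prime to $p$, every irreducible
constituent of $\rho$ falls under one of these two cases. For every $\omega$, the
value $(r+1)N(\omega)$ or $rN(\omega)$, respectively, is attained over some finite
tame extension of $A$, with $r$ measured in the valuation of that extension.
\end{cor*}

Theorem A is false in mixed characteristic (\ref{rmk-mixed}), and I do not know the
exact statement there. The following part of it survives.

\begin{thmB}
Let $A$ have any characteristic, let $\rho$ be a Galois representation over $A$,
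and let $m_\omega$ be the dimension of the part of $\rho|_P$ of type $\omega$.
\begin{enumerate}
\item The product $\prod_\omega\omega^{m_\omega}$ lies in
$k[\pi^{\pm1}]\otimes_k\mathrm{Sym}\,\Omega^1_k(\log)$.
\item If $d\omega$ has rank $2g$ on the field of definition of $\omega$, then $p^g$
divides $m_\omega$.
\end{enumerate}
\end{thmB}

The order of the pole of this product is the Swan conductor, so (1) refines the
integrality of that conductor. Galois theory alone would give rationality only over
the perfection of $k[\pi^{\pm1}]$.

Several generalizations of the Hasse--Arf theorem have appeared since~\cite{Bo}. In
equal characteristic, Xiao~\cite{X1} identified $\art(\rho)$ with the
non-logarithmic Abbes--Saito conductor and proved the integrality of both
Abbes--Saito conductors. In mixed characteristic he proved integrality with some
exceptions~\cite{X2}, and Saito~\cite{Sa4} treated the non-logarithmic case in
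general. These results concern slopes only. The integrality of characteristic
cycles~\cite{Sa3} sees, for function fields, the field of definition of the line
spanned by a non-logarithmic refined conductor, but it sees neither the form on that
line nor its derivative. The case $q=1$ of Theorem A is Kato's theory of
characters~\cite{Ka3}. Theorem B(1) is due to Kato~\cite{Ka1} and Hu~\cite{Hu} when
$\rho$ is trivialized by an extension of ramification index one with simple, purely
inseparable residue extension. I deduce the general case from theirs, using a
construction of Kato and Saito~\cite{KS}.

The main tool for Theorem A is a Fourier transform in one variable of $K$, which may
be a variable of the residue field. It acts on types by the Legendre transform, and
finitely many applications make any type rational. It is modeled on the transforms of
Laumon~\cite{La} and Ramero~\cite{Ra}; for perfect residue fields, the relation with
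the Legendre transform is studied in~\cite{AS4}. The idea of proving that a multiplicity
is an integer by finding it in a space of vanishing cycles is Deligne's
(see~\cite{Sa3}).

\section*{Conventions}

Valuations take values in $\qq$. A \emph{local field} is a complete discretely valued
field whose residue field, otherwise arbitrary, has characteristic $p$. An extension of
local fields extends the valuation $v$. We do not renormalize $v$, except when speaking
of Artin conductors. Ramification groups are indexed using $v$.

Representations are continuous, have finite image, and act on finite-dimensional spaces
over an algebraically closed field $\Lambda$ of characteristic different from $p$. The
representation theory of finite $p$-groups does not depend on $\Lambda$, and in
sections~\ref{sec-def} and~\ref{sec-fourier} we take $\Lambda=\bar\ff_\ell$. We fix an
embedding $\qq_p/\zz_p\to\Lambda^\times$. Through it, Witt vectors define sheaves of rank
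one. The one attached to the equation $y^p-y=f$ is denoted $\cL(f)$.

\section{Forms}

\subsection{}
A \emph{graded field} is a $\qq$-graded ring whose non-zero homogeneous elements are
invertible. Linear algebra and the theory of algebraic extensions work as they do for
fields, and degrees and separability can be read off from fraction fields~\cite{HW}.
The graded ring $\gr K$ of a valued field is a graded field. The class in it of an
element $a$ is the \emph{symbol} $\bar a$.

Let $K$ be a local field and $K^{\mathrm t}$ its maximal tame extension. Put
$F=\gr K^{\mathrm t}$ and $\bar F=\gr\bar K$. Then $F$ is a separable closure of
$\gr K=k[\bar\pi^{\pm1}]$, and $\bar F$ is the perfection $F\pf$. We write $\Omega$ for
absolute K\"ahler differentials. Thus
$\Omega_{\gr K}=\gr K\otimes_k\Omega^1_k(\log)$.

\subsection{}
A \emph{form of slope $r>0$} is a non-zero element
$\omega\in\bar F\otimes_F\Omega_F$ of degree $-r$. Its \emph{field of definition} is the
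graded field $E$ generated over $F$ by its coefficients in a homogeneous basis of
$\Omega_F$. For any graded field $E'\supseteq E$, the form has an image in
$\Omega_{E'}$. Say an element of $\Omega_{E'}$ is \emph{Witt-exact} if it is a sum,
possibly empty, of terms $a^{p^i}\dl a$ with $a\in E'$ homogeneous and $i\geq0$.
Witt-exact forms are closed.

Let $N(\omega)$ be the least value of $[E':F]$ for $E\subseteq E'\subseteq\bar F$ such
that the image of $\omega$ in $\Omega_{E'}$ is Witt-exact. It is finite, because adjoining
finitely many $p$-th roots kills the image. Put
\[
\deg(\omega)=[E:F],\qquad \ind(\omega)=N(\omega)/\deg(\omega).
\]
All three numbers are powers of $p$.

\subsection{}\label{sbsc-facts}
Let $G^r$ be the logarithmic ramification filtration of $G_K$, and let $P=G^{0+}$ be the
wild inertia group. We will use the following known facts.

(a) The filtration is unchanged by finite tame extensions of $K$, and its jumps in a
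finite quotient are rational. The group $G^r/G^{r+}$ is killed by $p$ and is central in
$P/G^{r+}$. There is a $G_K$-equivariant injective homomorphism $\rsw$ from
$\Hom(G^r/G^{r+},\ff_p)$ to the part of degree $-r$ of $\bar F\otimes_F\Omega_F$
\cite{AS1,AS2,Sa2}.

(b) For any extension $K'/K$ of local fields, the map $G_{K'}\to G_K$ respects the
filtrations, and $\rsw$ commutes with pullback \cite[\S4]{KS}.

A non-zero representation of $P$ or of $G_K$ \emph{has type $\omega$} if $G^{r+}$ acts
trivially and $G^r$ acts by scalars, through a character with $\rsw$ equal to $\omega$. By
(a), every non-trivial irreducible representation of $P$ has a type.

(c) The type of a wildly ramified character of $G_K$ is, up to sign, Kato's refined Swan
conductor \cite[Theorems 1.3, 1.5]{KS}. It therefore lies in $\Omega_{\gr K}$. It is
Witt-exact in equal characteristic \cite[\S3]{Ka3} and closed in mixed characteristic
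\cite[\S2]{BN}.

Any representation of $P$ extends, with the same image, to $G_{K'}$ for some finite tame
extension $K'/K$. We will often replace $K$ by such an extension. If a representation of
$G_K$ has type $\omega$, then $\omega$ is $G_K$-invariant, and so its coefficients lie
in $(\gr K)\pf$.

\begin{lemma}\label{lemma-rank}
Suppose $d\omega\in\Omega^2_E$ has rank $2g$. If $E\subseteq E'\subseteq\bar F$ and $\omega$
is closed on $E'$, then $[E':E]\geq p^g$. In particular, $\ind(\omega)\geq p^g$.
\end{lemma}
\begin{proof}
Let $[E':E]=p^b$. Breaking $E'/E$ into steps of degree $p$, we see that the kernel of
$E'\otimes_E\Omega_E\to\Omega_{E'}$ has dimension at most $b$. The form $d\omega$ lies in the
ideal of the exterior algebra generated by this kernel, and so its rank is at most $2b$.
\end{proof}

\begin{examples}\label{examples}
We take $v(\pi)=1$ and omit bars.

(1) Let $k$ be perfect and $\omega=c\pi^{-r}\dl\pi$. Then $\deg(\omega)$ is the $p$-part of
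the denominator of $r$. If it exceeds one, $\omega$ vanishes on $E$. Otherwise
$\omega=a^{p^i}\dl a$ for suitable $a$, with $i=\ord_p r$. So $\ind(\omega)=1$.

(2) The form $\pi^{-r}\sum y_i^{1/p^a}dx_i$ of the introduction has $\deg(\omega)=p^{ag}$. Its
derivative has rank $2g$ on $E$, and it vanishes on $E(x_1^{1/p},\dots,x_g^{1/p})$. So
$\ind(\omega)=p^g$.

(3) Let $k=\ff_p(x)$ and $\omega=\pi^{-p}\dl x$. This form is closed. The Cartier operator
preserves Witt-exactness and sends $\omega$ to $\pi^{-1}\dl x$, which is not closed. So
$N(\omega)=p$.
\end{examples}

\section{Rationality}

Here $K$ is a local field of either characteristic.

\begin{thm}\label{thm-rat}
Let $W$ be an irreducible representation of $P$ of type $\omega$ and dimension $q$. Then the
$q$-th powers of the coefficients of $\omega$ lie in $F$. If $d\omega\in\Omega^2_E$ has rank
$2g$, then $p^g$ divides $q$.
\end{thm}

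This implies Theorem B. Indeed, $q$ is a power of $p$, so $\omega^q$ lies in
$\mathrm{Sym}\,\Omega_F$. Hence so does $\prod\omega^{m_\omega}$, and this product is
$G_K$-invariant.

\begin{lemma}\label{lemma-monomial}
With $W$ as above, there is an extension $E_1/F$ of degree $q$ inside $\bar F$ such that the
image of $\omega$ in $\bar F\otimes_{E_1}\Omega_{E_1}$ lies in $\Omega_{E_1}$ and is closed. In
equal characteristic, it is Witt-exact.
\end{lemma}
\begin{proof}
We may assume $W$ is a representation of $G_K$ with the same image as $P$. Since $p$-groups
are monomial, $W=\Ind_{L/K}\chi$, where $L/K$ has degree $q$ and is linearly disjoint from
$K^{\mathrm t}$. Put $E_1=\gr(LK^{\mathrm t})$. If the image of $\omega$ is not zero, it is the
type of $W|_{G_L}$, by \ref{sbsc-facts}(b), and hence of the constituent $\chi$. Now apply
\ref{sbsc-facts}(c).
\end{proof}

\subsection{}\label{sbsc-KSH}
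We need two more results from the literature. Let $L/K$ be a finite Galois extension.

(a) There is an extension $K'/K$ of local fields such that $LK'/K'$ has ramification index one,
the residue field $k'$ satisfies $[k':k'^p]=p$, and $\Omega^1_k(\log)\to\Omega^1_{k'}(\log)$ is
injective \cite[Theorem 3.1]{KS}.

(b) Suppose $p$ is not a uniformizer of $K$, and $L/K$ has ramification index one and a simple,
purely inseparable residue extension. If a representation of $\Gal(L/K)$ of dimension $q$ has
type $\omega$, then $\omega^{\otimes q}$ is defined over $\gr K$. This is Kato's Hasse--Arf
theorem~\cite[\S3]{Ka1}, translated into these terms by Hu~\cite[\S10]{Hu}.

\begin{proof}[Proof (of \ref{thm-rat})]
The form $\omega$ is closed on $EE_1$ by \ref{lemma-monomial}, and $[EE_1:E]\leq q$. The second
statement therefore follows from \ref{lemma-rank}.

For the first, assume $W$ is a representation of $\Gal(L/K)$. Choose a uniformizer $x_0$ and
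units $x_j$ lifting a $p$-basis of $k$, and write $\omega=\sum\omega_j\dl\bar x_j$. Let $Q$ be the
least power of $p$ such that all the $b_j=\omega_j^Q$ lie in $\gr K$. Suppose $Q>q$. Write
$db_j=\sum_ib_{ij}\dl\bar x_i$, and let $I$ be a finite set of indices which contains $0$ and
every index occurring in $\omega$ or in a $db_j$.

Let $K_1$ be the completion of $K(z,u_j: j\in I)$ for the Gauss valuation. Let $K_2$ be obtained
from it by adjoining $p$-th roots of $u_j$ and of $x_j/(z+u_j)$ for $j\in I$. The symbols of these
elements, together with $\bar z$, are part of a $p$-basis of $\gr K_1$. So in $\Omega_{\gr K_2}$ we have
\[
d\bar z\neq0,\qquad \dl\bar x_j=\lambda_j\,d\bar z\quad(j\in I),
\]
where the $\lambda_j=(\bar z+\bar u_j)^{-1}$ are algebraically independent over $\gr K$.

Apply \ref{sbsc-KSH}(a) to $LK_2/K_2$, and enlarge the resulting field $K'$ by an unramified
extension so that $LK'/K'$ is residually purely inseparable. Then $d\bar z$ is still non-zero, and
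$W|_{G_{K'}}$ has type $c\,d\bar z$ with $c=\sum\omega_j\lambda_j\neq0$. By \ref{sbsc-KSH}(b), we have
$c^q\in\gr K'$. So $c^Q=\sum b_j\lambda_j^Q$ is a $p$-th power in $\gr K'$, and differentiating gives
\[
\sum_{i,j\in I}b_{ij}\lambda_i\lambda_j^Q=0.
\]
Since $Q>1$, the monomials $\lambda_i\lambda_j^Q$ are distinct. Thus every $db_j$ vanishes, and every
$b_j$ is a $p$-th power in $\gr K$. This contradicts the minimality of $Q$.
\end{proof}

\section{Deformations}\label{sec-def}

\subsection{}
Call a local field $K$ \emph{geometric} if it has characteristic $p$ and its residue field is finitely
generated over $\ff_p$. In this section and the next, $K$ is geometric. Elements
$x_1,\dots,x_n\in K^\times$ are \emph{coordinates} if the $\dl\bar x_j$ are a basis of
$\Omega_{\gr K}$. Their symbols are then a separating transcendence basis. So the valuation on
$\ff_p(x_1,\dots,x_n)$ is the monomial one, and $K$ is a finite tame extension of the closure of this field.

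\begin{lemma}\label{lemma-lift}
Let $M$ be a local field of characteristic $p$. Let $R$ be a flat, $\m_M$-adically complete, henselian local
$\oo_M$-algebra with the same residue field as $\oo_M$, so that elements of $M^\times R^\times$ have symbols
in $\gr M$. Let $\varphi:\gr K\to\gr M$ be a graded embedding, and let $y_j\in M^\times R^\times$ have symbol
$\varphi(\bar x_j)$. Then there is a unique homomorphism $K\to R\otimes M$ that sends $x_j$ to $y_j$ and every
$a\neq0$ to an element of $M^\times R^\times$ with symbol $\varphi(\bar a)$.
\end{lemma}
\begin{proof}
Substitution has the required property on polynomials, because the $\varphi(\bar x_j)$ are algebraically
independent. It extends uniquely to $\ff_p(x_1,\dots,x_n)$, and by continuity to its closure. To reach $K$, we
must lift an unramified extension and then extract a root, of order prime to $p$, with a prescribed symbol.
Hensel's lemma does both, uniquely.
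\end{proof}

\subsection{}\label{sbsc-criterion}
Taking $R=\oo_K\pser{\delta_1,\dots,\delta_n}$ and $y_j=x_j(1+\delta_j)$, we get the \emph{Taylor map} $\tau$.
The series $\tau(a)/a$ has integral coefficients and begins $1+\langle\dl a,\delta\rangle$, where
$\langle\dl x_j,\delta\rangle=\delta_j$.

Fix $r>0$, and let $\dd$ be the spectrum of the ring of power series over $K$ that converge for
$v(\delta_j)\geq r$. We give this ring its Gauss valuation. A representation $V$ of $G_K$ yields two lisse sheaves
on $\dd$: the pullback $\tau^*V$, and the pullback by the structure map, which we denote again by $V$.

Let $\omega=\sum\omega_j\dl\bar x_j$ have slope $r$, and let $w_j\in\bar K$ have symbol $\omega_j$. The geometric
construction of $\rsw$ (\cite[\S1]{Sa1}; see also \cite{AS3}) amounts to the following statement.
\begin{quote}
\emph{A non-zero $V$ has type $\omega$ if and only if $\tau^*V\otimes\cL(-\sum w_j\delta_j)$ is constant on
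$\dd_{K'}$ for some finite extension $K'/K$ containing the $w_j$.}
\end{quote}
Indeed, $G^{r+}$ acts trivially if and only if, over some such $K'$, the sheaf $\tau^*V$ extends to a lisse sheaf on
the smooth formal model of the polydisc. The restriction to the geometric special fibre is then the sum of the
Artin--Schreier sheaves of the linear forms $\rsw(\chi)$, for $\chi$ running over the characters of $G^r$ in $V$.
This also fixes our sign for $\rsw$: if $v(f)<0$ and $d\bar f\neq0$, then $\cL(f)$ has type $d\bar f$.

\begin{lemma}\label{lemma-deform}
Suppose $Q$ is a power of $p$ and $\omega_j^Q$ is the symbol of $b_j\in K$. Put
$\cM=\cL(\sum b_j\delta_j^Q)$, and let $K_\delta$ be the completion of $K(\delta_1,\dots,\delta_n)$ for the Gauss
valuation with $v(\delta_j)=r$. For a non-zero representation $V$ of $G_K$, the following are equivalent:
\begin{enumerate}
\item $V$ has type $\omega$;
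\item $\tau^*V\cong V\otimes\cM$ on $\dd$;
\item $\tau^*V\cong V\otimes\cM$ on $\Spec K_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $w_j=b_j^{1/Q}$, so that $\cM\cong\cL(\sum w_j\delta_j)$ over a finite extension. If (1) holds, then
$\tau^*V\otimes\cM^{-1}$ is geometrically constant. It is therefore the pullback of its fibre at the origin, which
is $V$. This gives (2), and (2) implies (3).

Assume (3). Choose a finite extension $K'/K$ which trivializes $V$ and contains the $w_j$ and an element $c$ of valuation
$r$. The sheaf $\tau^*V\otimes\cM^{-1}$ is lisse on the generic fibre of the regular scheme
$\Spec\oo_{K'}\langle\delta/c\rangle$, and it is constant on the completed fraction field at the generic point of the
special fibre. By Zariski--Nagata purity it extends to a lisse sheaf. The extension is generically constant on the special
fibre, hence constant there, hence constant. So (1) holds.
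\end{proof}

We can now construct representations of a given rational type. The idea is to lift a purely inseparable extension of graded
fields to a separable extension with very small different.

\begin{prop}\label{prop-exist}
If $\deg(\omega)=1$, there is a representation of $P$ of type $\omega$ and dimension $N(\omega)$.
\end{prop}
\begin{proof}
After a finite tame extension, $\omega=\sum\omega_j\dl\bar x_j$ lies in $\Omega_{\gr K}$, and there is a purely inseparable
extension $E'$ of $\gr K$, of degree $q=N(\omega)$, on which
\begin{equation}\label{eq-exact}
\omega=\sum_{(a,i)}a^{p^i}\dl a,\qquad \deg a=-r/p^i.
\end{equation}
Write $E'=k'[\varpi^{\pm1}]$ and put $L=k'\lser{\varpi}$. Thus $E'$ is both the graded ring of $L$ and a subring of $L$.

Number the coordinates so that $\dl\bar x_{s+1},\dots,\dl\bar x_n$ are a basis for the span of all the $\dl\bar x_j$ in
$\Omega_{E'}$. Choose homogeneous $u_1,\dots,u_s\in E'$ such that $u_1,\dots,u_s,\bar x_{s+1},\dots,\bar x_n$ are coordinates
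of $L$. After a further tame extension, we can multiply the $u_j$ by $p$-th powers to arrange that
$0<v(u_j)\leq \gamma$ for some $\gamma<r/2$. Put $u_j=0$ for $j>s$. By \ref{lemma-lift}, there is an embedding $\iota:K\to L$,
inducing the inclusion on graded rings, with $\iota x_j=\bar x_j(1+u_j)$. It has degree $q$.

Let $H\subset\Omega_L$ be the $\oo_L$-lattice with basis $du_1,\dots,du_s,\dl\bar x_{s+1},\dots,\dl\bar x_n$. For homogeneous
non-zero $b\in\gr K$, the form $\dl b$ is a $k'$-linear combination of the last $n-s$ of these. It follows that the forms
$\dl\iota x_j=\dl\bar x_j+du_j/(1+u_j)$ are also a basis of $H$. In particular, $L/\iota K$ is separable.

To the list of pairs $(a,i)$ in (\ref{eq-exact}), add the pairs $(\omega_ju_j,0)$ for which $\omega_ju_j\neq0$. Let $\chi$ be the
product, over the enlarged list, of the characters of $G_L$ defined by the Teichm\"uller vectors $[a]\in W_{i+1}(L)$. Let
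$\eta\in\Omega_L$ be the sum of the corresponding forms $a^{p^i}\dl a$. Then
\begin{equation}\label{eq-eta}
\eta=\sum_j\bigl(\omega_j\dl\bar x_j+\omega_j\,du_j+u_j\,d\omega_j\bigr)\equiv\sum_j\omega_j\dl\iota x_j
\end{equation}
modulo elements $cH$ with $v(c)>-r$. We will show that $V=\Ind_{L/K}\chi$ has type $\omega$.

Let $\tau_L$ be the Taylor map of $L$, in variables $\epsilon_1,\dots,\epsilon_n$. Consider the equations
\[
\delta_j=\tau_L(\iota x_j)/\iota x_j-1=\langle\dl\iota x_j,\epsilon\rangle+O(\epsilon^2).
\]
They have integral coefficients, and the inverse of their linear part has entries of valuation at least $-\gamma$. Since
$r>2\gamma$, the contraction principle gives a solution $\epsilon=\epsilon(\delta)$ in functions on $\dd_L$, with $\epsilon(0)=0$ and
$v(\epsilon)\geq r-\gamma>r/2$. Terms of order two in $\epsilon$ have valuation greater than $r$. Hence
$v\langle H,\epsilon\rangle\geq r$, and by (\ref{eq-eta}),
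\begin{equation}\label{eq-pair}
v\Bigl(\langle\eta,\epsilon\rangle-\sum\omega_j\delta_j\Bigr)>0.
\end{equation}

Substituting $\epsilon(\delta)$ into $\tau_L$ gives a map $\sigma:\dd_L\to\Spec L$. It lifts $\tau$, because the two continuous maps on
$K$ agree on the $x_j$ and at the origin. Its $q$ conjugates are distinct at the origin, so they split the cover $\tau^*\Spec L$. Thus
$\tau^*V$ is geometrically the sum of the conjugates of $\sigma^*\chi$. By \ref{sbsc-criterion}, it remains to show that
$\sigma^*\chi\cong\chi\otimes\cL(\sum\omega_j\delta_j)$.

For a pair $(a,i)$ in the list, we have $p^iv(a)\geq-r$ and $\sigma^*a=a(1+y)$, where $v(y)>r/2$ and
$v(y-\langle\dl a,\epsilon\rangle)>r$. In $W(\zz[y])$, the ghost components of $[1+y]-1$ are congruent to $y,py,p^2y,\dots$ modulo $y^2$,
and so all its Witt components are congruent to $y$. Hence $[a(1+y)]-[a]$ has components $a^{p^l}(y+O(y^2))$ for $0\leq l\leq i$. Those
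with $l<i$ have positive valuation, and the last differs from $a^{p^i}\langle\dl a,\epsilon\rangle$ by an element of positive valuation. A
Witt vector whose components have positive valuation defines a constant sheaf. Therefore
$\sigma^*\chi\cong\chi\otimes\cL(\langle\eta,\epsilon\rangle)$, and (\ref{eq-pair}) finishes the proof.
\end{proof}

\section{The Fourier transform}\label{sec-fourier}

\begin{const}\label{const-legendre}
\emph{The Legendre transform of a form.}

Let $\omega=\sum\omega_j\dl\bar x_j$ have slope $r$, and put $\bar\xi=\omega_n/\bar x_n\in\bar F$. Say the coordinates are
\emph{admissible} if $\bar x_1,\dots,\bar x_{n-1},\bar\xi$ are algebraically independent and not all of degree zero. In that case, let
$K^\vee$ be the completion of $\ff_p(x_1,\dots,x_{n-1},\xi)$ for the monomial valuation in which the variables have the degrees of these
elements. It is a geometric local field. We regard $\gr K^\vee$ as a subring of $\bar F$. Since $\bar F$ is an algebraic closure of it, we may
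identify $\gr\overline{K^\vee}$ with $\bar F$. Let $F^\vee\subset\bar F$ be the separable closure of $\gr K^\vee$, and put
\[
\omega^\vee=\sum_{j<n}\omega_j\dl\bar x_j-\omega_n\dl\bar\xi .
\]
This is a form of slope $r$ over $K^\vee$.

The forms $\omega$ and $\omega^\vee$ have the same field of definition $E$, namely the separable closure in $\bar F$ of the graded field
generated by all the $\bar x_j$ and $\omega_j$. Their images in $\Omega_E$ differ by $d\omega_n$. Hence $\ind(\omega^\vee)=\ind(\omega)$.
The coordinates of $K^\vee$ are admissible for $\omega^\vee$, with dual variable $-\bar x_n$. A second application of the construction therefore
returns $\omega$, over a field of which $K$ is a finite tame extension.
\end{const}

Let $\mu(\omega)$ be the set of numbers $\dim V/\deg(\omega)$, where $V$ runs over the representations of $P$ of type $\omega$.

\begin{thm}\label{thm-fourier}
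For admissible coordinates, $\mu(\omega^\vee)=\mu(\omega)$.
\end{thm}

\subsection{}\label{sbsc-nearby}
We first recall what we need about nearby cycles. For a local field $M$ of characteristic $p$, let $R_M$ be the henselization of $\oo_M[t]$ at
$(\m_M,t)$, and let $\hat R_M$ be its $\m_M$-adic completion. Lisse sheaves on $\Spec R_M\otimes M$ and on $\Spec\hat R_M\otimes M$ are the same thing
(\cite{El}, \cite[\S5.4]{GR}). For such a sheaf $\cF$, put
\[
\Psi(\cF)=H^1(\Spec R_M\otimes_{\oo_M}\bar M,\cF).
\]

(a) This is a stalk of a sheaf of nearby cycles. It is a representation of $G_M$, and its formation commutes with arbitrary extensions of local fields
\cite[3.2, 3.7]{De}.

(b) Suppose the residue field of $M$ is algebraically closed. Let $M_t$ be the completed fraction field of $R_M$ at the prime $\m_MR_M$. If
$\cF|_{G_{M_t}}$ has type $h\,dt$, then
\[
\dim\Psi(\cF)=\rank\cF\cdot\ord_th .
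\]
Here $\ord_t$ is the $t$-adic valuation on $(\gr M_t)\pf$, trivial on $\gr M$. This is Kato's dimension formula~\cite{Ka2}, in the form given by
Hu~\cite[\S11]{Hu}. Its other terms vanish because $\cF$ is lisse and remains totally wild at $M_t$ after every finite extension of $M$.

\begin{const}\label{const-fourier}
\emph{The transform of a representation.}

Let $V$ have type $\omega$. After a finite tame extension of $K$, it is a representation of $G_K$. Replace $K^\vee$ by a finite tame extension and choose a
power $Q$ of $p$ so that $(\gr K)^Q\subseteq\gr K^\vee$ and all the $\omega_j^Q$ lie in both $\gr K$ and $\gr K^\vee$. Put $M=(K^\vee)^{1/Q}$. Then
$\gr K\subseteq\gr M$ and $G_M=G_{K^\vee}$.

Choose $a\in M$ with symbol $\bar x_n$, and put $x=a(1+t)$. By \ref{lemma-lift}, the inclusion of graded rings lifts to a map
\[
\theta:K\to\hat R_M\otimes M,\qquad x_j\mapsto x_j\quad(j<n),\qquad x_n\mapsto x.
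\]
Define
\[
\cF=\theta^*V\otimes\cL(-x\xi),\qquad V^\vee=\Psi(\cF).
\]
\end{const}

\begin{lemma}\label{lemma-dim}
$\dim V^\vee/\deg(\omega^\vee)=\dim V/\deg(\omega)$.
\end{lemma}
\begin{proof}
By \ref{sbsc-nearby}(a), we may extend $M$ so that its residue field is algebraically closed and $x_1,\dots,x_{n-1},\xi,a$ are $p$-th powers. The map
$\theta$ makes $M_t$ an extension of $K$. Let $\xi(t)$ be the image of $\bar\xi\in(\gr K)\pf$ in $(\gr M_t)\pf$. It is a power series in $t^{1/Q}$ with constant
term $\bar\xi$. The image of $\bar x_n$ is $\bar a(1+t)$, and so the image of $\omega$ is $\bar a\,\xi(t)\,dt$. The sheaf $\cL(-x\xi)$ has type
$-\bar a\bar\xi\,dt$. Thus $\cF$ has type $\bar a(\xi(t)-\bar\xi)\,dt$, provided this is not zero. By \ref{sbsc-nearby}(b), it is enough to show
\[
\ord_t(\xi(t)-\bar\xi)=\deg(\omega^\vee)/\deg(\omega).
\]

Let $F_0$ be the field $\ff_p(\bar x_1,\dots,\bar x_{n-1})$, and let $\Phi\in F_0[X,Y]$ be the irreducible relation between $\bar x_n$ and $\bar\xi$. Both
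elements are transcendental over $F_0$. Let $q_1$ and $q_2$ be the inseparable degrees of $F_0(\bar x_n,\bar\xi)$ over $F_0(\bar x_n)$ and over $F_0(\bar\xi)$.
Then $\Phi=\Phi_1(X,Y^{q_1})$, where $\bar\xi^{q_1}$ is a simple root of $\Phi_1(\bar x_n,\cdot)$. Also, $\bar x_n$ is a root of $\Phi(\cdot,\bar\xi)$ of
multiplicity $q_2$. Since $\Phi(\bar x_n(1+t),\xi(t))=0$, we get
\[
q_1\ord_t(\xi(t)-\bar\xi)=\ord_t\Phi(\bar x_n(1+t),\bar\xi)=q_2 .
\]
Finally, the subfield $F(\bar\xi)=F^\vee(\bar x_n)$ of $E$ has degree $q_1$ over $F$ and degree $q_2$ over $F^\vee$. So
$\deg(\omega^\vee)/\deg(\omega)=q_2/q_1$.
\end{proof}

\begin{lemma}\label{lemma-type}
$V^\vee$ has type $\omega^\vee$.
\end{lemma}
\begin{proof}
It is non-zero by \ref{lemma-dim}. We check condition (3) of \ref{lemma-deform} for $K^\vee$. Put $M'=(K^\vee_\delta)^{1/Q}$, which has the same Galois group as
$K^\vee_\delta$. The inclusion and the Taylor map of $K^\vee$ extend uniquely to embeddings $\iota_0,\iota_1:M\to M'$, and these induce the same map on graded
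rings. We suppress $\iota_0$ from the notation. Then $\iota_1x_j=x_j(1+\delta_j)$ for $j<n$, and $\iota_1\xi=\xi(1+\delta_n)$.

By \ref{sbsc-nearby}(a), we have $\iota_i^*V^\vee=\Psi(\cF_i)$, where $\cF_i$ is the pullback of $\cF$ along $\iota_i$. Since $\iota_1(a)/a\equiv1$, the substitution
$1+t\mapsto(1+t)a/\iota_1(a)$ is an $\oo_{M'}$-automorphism of $R_{M'}$. After applying it to $\cF_1$, we have
\[
\cF_0=\theta_0^*V\otimes\cL(-x\xi),\qquad \cF_1=\theta_1^*V\otimes\cL(-x\xi(1+\delta_n)).
\]
Here $\theta_0,\theta_1:K\to\hat R_{M'}\otimes M'$ both send $x_n$ to $x$, and $\theta_1x_j=\theta_0(x_j)(1+\delta_j)$ for $j<n$.

By the uniqueness in \ref{lemma-lift}, the map $\theta_1$ is the Taylor map of $K$ followed by the map that applies $\theta_0$ to coefficients and evaluates at
$(\delta_1,\dots,\delta_{n-1},0)$. The latter is defined on the ring of $\dd$. So we can pull back the isomorphism of \ref{lemma-deform}(2) for $V$. With
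$b_j\in K$ as there, this gives
\[
\cF_1\cong\cF_0\otimes\cL(f),\qquad f=\sum_{j<n}\theta_0(b_j)\delta_j^Q-(x\xi\delta_n)^Q .
\]
The element $f$ lies in the henselian local ring $\hat R_{M'}$, and so $\cL(f)$ depends only on the residue class of $f$. That class is
\[
\Bigl(\sum_{j<n}\omega_j\bar\delta_j-\omega_n\bar\delta_n\Bigr)^Q .
\]
Therefore $\cL(f)$ is the pullback from $\Spec M'$ of the sheaf $\cM^\vee$ that \ref{lemma-deform} attaches to $\omega^\vee$. It follows that
$\iota_1^*V^\vee\cong\iota_0^*V^\vee\otimes\cM^\vee$.
\end{proof}

\begin{proof}[Proof (of \ref{thm-fourier})]
The two lemmas give $\mu(\omega)\subseteq\mu(\omega^\vee)$. The symmetry noted in \ref{const-legendre} gives the other inclusion.
\end{proof}

\begin{lemma}\label{lemma-reduce}
If $\deg(\omega)>1$, there are admissible coordinates for which $\dim\Omega_{E/F^\vee}<\dim\Omega_{E/F}$.
\end{lemma}
\begin{proof}
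Start with any coordinates. The module $\Omega_E$ has dimension $n$. Its quotient $\Omega_{E/F}$ by the span of the $\dl\bar x_j$ is not zero, because $E/F$ is
finite, purely inseparable, and non-trivial. So there is a non-trivial relation $\sum c_j\dl\bar x_j=0$ in $\Omega_E$. Also, the $d\omega_j$ generate $\Omega_{E/F}$.
Thus the two additive maps
\[
\lambda\mapsto\sum\lambda_jc_j\in E,\qquad\lambda\mapsto\sum\lambda_j\,d\omega_j\in\Omega_{E/F}
\]
on $\zz^n$ are non-zero. They are simultaneously non-zero at some standard basis vector or at a sum of two distinct ones. After a monomial change of coordinates by
$\mathrm{GL}_n(\zz)$, we may therefore assume that $c_n\neq0$ and that $d\omega_n\neq0$ in $\Omega_{E/F}$.

These conditions persist when $x_n$ is replaced by $x_n^b$ with $p\nmid b$. This replaces $\bar\xi$ by $\omega_n/(b\bar x_n^b)$. That element is algebraic over
$\ff_p(\bar x_1,\dots,\bar x_{n-1})$ for at most one $b$, and it has degree zero for at most one $b$. So we may also assume the coordinates are admissible.

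Since $c_n\neq0$, omitting $\dl\bar x_n$ does not change the span of the $\dl\bar x_j$ in $\Omega_E$. The form $\dl\bar\xi=\dl\omega_n-\dl\bar x_n$ lies outside
this span.
\end{proof}

\section{Conductors}

\begin{thm}\label{thm-main}
Let $K$ be any local field of characteristic $p$, and let $\omega$ be a form. The dimensions of the representations of $P$ of type $\omega$ are exactly the positive
multiples of $N(\omega)$. The dimensions of the irreducible ones are exactly the numbers $p^bN(\omega)$ with $b\geq0$.
\end{thm}

This contains Theorem A.

\begin{proof}
Suppose first that $K$ is geometric. The first statement says that $\mu(\omega)=\ind(\omega)\zz_{>0}$. Both sides are invariant under the Legendre transform, by
\ref{const-legendre} and \ref{thm-fourier}. By \ref{lemma-reduce} and induction, we may assume $\deg(\omega)=1$. Then \ref{lemma-monomial} shows that an irreducible
representation of type $\omega$ has dimension at least $N(\omega)$. As both numbers are powers of $p$, the dimension is a multiple of $N(\omega)$. The value $N(\omega)$
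occurs by \ref{prop-exist}.

In general, write $K=k\lser{\pi}$. Let $k_i$ run over the finitely generated subfields of $k$, and put $K_i=k_i\lser{\pi}$ and $F_i=\gr K_i^{\mathrm t}$. Then
$F=\bigcup F_i$.

Let $V$ have type $\omega$. After a finite tame extension, it is a representation of a finite group $G=\Gal(L/K)$. The field $\bigcup K_i$ is henselian with completion $K$.
So for large $i$ we have $L=L_i\otimes_{K_i}K$, where $L_i/K_i$ is Galois with group $G$, and $L_i$ contains a uniformizer of $L$ and an $\oo_K$-basis of $\oo_L$. Then
$\oo_L=\oo_{L_i}\otimes_{\oo_{K_i}}\oo_K$. The affinoids whose geometric components define the logarithmic filtration for $L/K$ \cite{AS1} are therefore base changes of those
for $L_i/K_i$, and the two filtrations of $G$ agree. Thus over $K_i$, the representation $V$ has a type $\omega_i$, which maps to $\omega$. If $E_i'$ realizes $N(\omega_i)$, then
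$\omega$ is defined and Witt-exact on $E_i'F$. So $N(\omega)$ divides $N(\omega_i)$, which divides $\dim V$.

Conversely, let $E'$ realize $N(\omega)$, and fix a homogeneous basis of $E'/F$ containing~$1$. For large $i$, its $F_i$-span $E_i'$ is a purely inseparable extension of $F_i$.
Differentials commute with filtered colimits. So for larger $i$, the form $\omega$ comes from a form $\omega_i$ that is defined and Witt-exact on $E_i'$. There is then a
representation of type $\omega_i$ and dimension $[E_i':F_i]=N(\omega)$. Its pullback to $P$ has type $\omega$ by \ref{sbsc-facts}(b). This proves the first statement.

An irreducible representation of $P$ has $p$-power dimension, and a representation $W$ of type $\omega$ and dimension $N(\omega)$ is irreducible. Given $b>0$, choose
$r'>0$ smaller than $r$ and than the slopes of all the non-trivial constituents of $\End W$, and such that the denominator of $r'/v(\pi)$ has $p$-part $p^b$. The form
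$\bar\pi^{-r'/v(\pi)}\dl\bar\pi$ vanishes on its field of definition, which has degree $p^b$. So there is an irreducible $U$ of dimension $p^b$ and slope $r'$. The only
constituent common to $\End U$ and $\End W$ is the trivial one. Hence $W\otimes U$ is irreducible, and it has type $\omega$.
\end{proof}

\subsection{}\label{sbsc-nonlog}
We return to Borger's conductor. Let $A$ have equal characteristic, and normalize $v(\pi)=1$. By a residual perfection of $A$ we mean a complete extension of ramification
index one with perfect residue field; these are the points of Borger's moduli space with values in perfect fields.

Let $\rho$ be irreducible and wild, of slope $r$. It has a single slope $s>1$ for the non-logarithmic filtration, and $r\leq s\leq r+1$ \cite{AS1}. By Xiao's comparison theorem
\cite[\S5.3]{X1}, we have $\art(\rho)=s\dim\rho$. The characters of the $s$-th non-logarithmic graded quotient are faithfully described by characteristic forms, which lie in
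$\pi^{-s}\Omega_A\otimes\bar k$ and commute with pullback to any extension \cite[\S4]{Sa4}. Those that occur in $\rho$ are conjugate.

\begin{proof}[Proof (of the corollary)]
The types in $\rho$ are the conjugates of $\omega$, and so $N(\omega)$ divides $\dim\rho$ by \ref{thm-main}. On a residual perfection, $\omega$ becomes $c_0\pi^{-r}\dl\pi$, where
$c_0$ is its residue. If $c_0\neq0$, the Artin conductor is therefore $(r+1)\dim\rho$ at every residual perfection. This proves (1) and the first assertion of (2).

For the rest we use a dichotomy similar to one of Xiao's~\cite{X2}. If the characteristic forms of $\rho$ are multiples of $d\pi$, they remain non-zero on every residual
perfection, and the conductor is always $s\dim\rho$. So under the hypothesis of (2), they are not multiples of $d\pi$. Then they remain non-zero over $A_m=A[\pi^{1/m}]$ for every
$m$ prime to $p$. Hence $mr\leq ms\leq mr+1$ for all such $m$, which forces $s=r$. Thus $\art(\rho)=r\dim\rho$, and (2) follows.

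Now suppose only that $c_0=0$, and fix a residual perfection $B$. By \ref{sbsc-facts}(b), the slopes of $\rho|_B$ are at most some $r_0<r$. Let $\rho'$ be an irreducible
constituent of $\rho|_{A_m}$. Its conductor at $B[\pi^{1/m}]$ is at most $(mr_0+1)\dim\rho'$, whereas $\art(\rho')\geq mr\dim\rho'$. So for large $m$, it satisfies the hypothesis of (2).

Finally, given $\omega$, extend a representation of $P$ of type $\omega$ and dimension $N(\omega)$ to a finite tame extension of $A$, and pass to a further tame extension as above.
The formulas just proved show that its conductor is $(r+1)N(\omega)$ or $rN(\omega)$.
\end{proof}

\begin{rmk}\label{rmk-mixed}
Let $K$ be the completion of $\qq_p(\zeta_p)(x)$ for the Gauss valuation, with $\pi=\zeta_p-1$. A suitable character of $\Gal(K(x^{1/p})/K)$ has type $\pi^{-p}\dl x$ \cite{Ka3}. By
\ref{examples}(3), this form has $N(\omega)=p$. So \ref{thm-main} fails in mixed characteristic, and the least dimension of a representation of given type is not determined by the graded
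ring alone.
\end{rmk}

\begin{questions}
In mixed characteristic, \ref{thm-rat} shows that the exponent of $E/F$ divides the dimension. Does the degree of $E/F$ divide it? What should replace Witt-exactness? In equal
characteristic, what is the smallest tame extension over which a representation of type $\omega$ and dimension $N(\omega)$ exists?
\end{questions}

\end{document}
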